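\documentclass[12pt]{article}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{que}{Question}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}_{++}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Global dynamics of competition models with nonlocal dispersals: Generic convergence without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we study two-species Lotka-Volterra competition models with nonlocal dispersals, assuming neither symmetric kernels nor weak competition. Orbits need not be precompact, so the classical theory of monotone systems does not apply. We prove that for any two distinct ordered initial data, the upper limit of the smaller solution lies below the lower limit of the larger one almost everywhere. Consequently the generic solution converges pointwise to a stable or neutrally stable steady state, and every totally ordered family of initial data contains at most countably many exceptions. Moreover, the ordering of limits and generic convergence hold for irreducible cooperative systems with any number of components and any mixture of local and nonlocal dispersals. This removes the compactness hypothesis from the theorems of Hirsch, Pol\'a\v{c}ik and Smith-Thieme for these systems.
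\end{abstract}

\section{Introduction}

The outcome of competition between two species depends on how they move through their habitat. When individuals can travel far in a single step, movement is modeled by an integral operator in place of the Laplacian; see \cite{HMMV}. The comparison principle survives this replacement, but the smoothing effect does not.

Our aim is to determine the typical long time behavior of the model
\begin{equation}\label{LV}
\begin{cases}
u_t= d \mathcal{K}[u]  +u(m(x)-b_1(x)u- c(x)v) &\textrm{in } \bar\Omega\times[0,\infty),\\
v_t= D \mathcal{P}[v]  +v(M(x)-b(x)u- c_2(x)v) &\textrm{in } \bar\Omega\times[0,\infty).
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a smooth bounded domain, $u,v$ are population densities and $d,D>0$ are dispersal rates. The operator $\mathcal K$ is of no flux type or of lethal type:
\begin{itemize}
\item[\textbf{(N)}] $\mathcal{K}[\phi] = \int_{\Omega}k(x,y)\phi(y)dy- \phi(x)\int_{\Omega}k(y,x) dy$,
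\item[\textbf{(D)}] $\mathcal{K}[\phi] = \int_{\Omega}k(x,y)\phi(y)dy-  \phi(x)$,
\end{itemize}
and $\mathcal P$ is defined likewise with a kernel $p$. Our assumptions on (\ref{LV}) are the following.
\begin{itemize}
\item[\textbf{(C1)}] $m,M,b,c,b_1,c_2\in C(\bar\Omega)$, and $b,c,b_1,c_2>0$ in $\bar\Omega$.
\item[\textbf{(C2)}] $k,p\in C(\bar\Omega\times\bar\Omega)$ are nonnegative, and $k(x,x),\,p(x,x)>0$ in $\bar\Omega$.
\item[\textbf{(C3)}] Each species survives alone: (\ref{LV}) has steady states $(u_d,0)$ and $(0,v_D)$ with $u_d,v_D$ positive and continuous in $\bar\Omega$.
\end{itemize}

We first fix some terminology.
\begin{itemize}
\item $\X$ is the set of pairs of positive continuous functions on $\bar\Omega$. It carries the {\it competitive order}: $(u,v)\preceq(\tilde u,\tilde v)$ if $u\le\tilde u$ and $v\ge\tilde v$.
\item {\it Steady states} are bounded and measurable, and are identified if they agree almost everywhere. Those of (\ref{LV}) are taken to be nonnegative. We call $(u_d,0)$ and $(0,v_D)$ {\it semi-trivial}, and a steady state with two positive components a {\it coexistence state}.
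\item A steady state of (\ref{LV}) is {\it stable}, {\it neutrally stable} or {\it unstable} according as the spectral bound of its linearized operator on $L^\infty(\Omega)\times L^\infty(\Omega)$ is negative, zero or positive.
\end{itemize}

Much of the work on such models stems from Lou's conjecture \cite{Lou} that under weak competition local stability forces global stability. He and Ni \cite{HeNi} proved it for random diffusion. Bai and Li \cite{BL1,BL2} classified the global dynamics of (\ref{LV}) when the kernels are symmetric and
\[
\max_{\bar\Omega} b\cdot\max_{\bar\Omega} c\le\min_{\bar\Omega} b_1\cdot\min_{\bar\Omega} c_2 .
\]
In \cite{BL3} they treated nonsymmetric kernels under weak competition when one dispersal rate is small. Earlier criteria for coexistence and extinction are in \cite{HNS}. Threshold dynamics of cooperative nonlocal systems has been studied recently in \cite{WZ,ZZ}. These results concern situations in which the attracting steady states are unique or explicitly known. Under strong competition there may be a great many steady states, and a general convergence principle is needed.

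For {\it local dispersals} such a principle exists. Hirsch \cite{Hirsch} proved that in a strongly monotone semiflow the limit sets of ordered orbits are ordered, and deduced that the generic orbit approaches the set of steady states. Pol\'a\v{c}ik \cite{Polacik} and Smith and Thieme \cite{ST} obtained convergence to a single steady state, and Enciso, Hirsch and Smith \cite{EHS} gave a formulation in terms of prevalence. All these theorems, like the theory of competitive systems in \cite{HSW}, require precompact orbits.

For {\it nonlocal dispersals} this requirement fails. Bistable equations have discontinuous steady states \cite{BFRW,Tadej}, and the set of steady states need not be compact in any $L^q$ \cite{GHHMV}. Grinfeld, Hines, Hutson, Mischaikow and Vickers \cite{GHHMV} asked whether solutions of the scalar equation nevertheless converge, whatever the dispersal rate, and treated a special case. See also \cite{Hu} for a scalar bistable equation in the whole space. A scalar equation with a symmetric kernel at least has an energy, whereas (\ref{LV}) can have periodic solutions (Appendix A). In \cite{BL2}, Bai and Li remark that strong competition is poorly understood, and they name monotone systems without compact orbits as a topic for future work. This leads to the following question.

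\begin{que}
Does the generic solution of a monotone system with nonlocal dispersals converge to a steady state, although orbits are not precompact?
\end{que}

We show that it does. {\it Our first main result} replaces Hirsch's theorem on limit sets, which may now be empty, by a statement about pointwise limits.

\begin{thm}\label{thm-order}
Assume that \textbf{(C1)}, \textbf{(C2)}, \textbf{(C3)} hold. Let $(u,v)$ and $(\tilde u,\tilde v)$ solve (\ref{LV}) with distinct initial data $(u_0,v_0)\preceq(\tilde u_0,\tilde v_0)$ in $\X$. Then for almost every $x\in\Omega$,
\[
\limsup_{t\to\infty}u(x,t)\le\liminf_{t\to\infty}\tilde u(x,t),\qquad
\limsup_{t\to\infty}\tilde v(x,t)\le\liminf_{t\to\infty}v(x,t).
\]
\end{thm}

Let $\mathcal O$ be an open set of continuous initial data. We call $\mathcal C\subset\mathcal O$ {\it generic in} $\mathcal O$ if it has both of the following properties.
\begin{itemize}
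\item[\textbf{(G1)}] Every totally ordered subset of $\mathcal O$ has at most countably many points outside $\mathcal C$.
\item[\textbf{(G2)}] $\mathcal C$ contains a dense $G_\delta$ subset $\mathcal G$ of $\mathcal O$ which is also prevalent. That is, all translates of $\mathcal O\setminus\mathcal G$ are null for one compactly supported Borel probability measure.
\end{itemize}

{\it Our second main result} describes the global dynamics of (\ref{LV}) for all kernels, dispersal rates and competition coefficients.

\begin{thm}\label{thm-generic}
Assume that \textbf{(C1)}, \textbf{(C2)}, \textbf{(C3)} hold. Let $\mathcal C$ be the set of initial data in $\X$ for which the solution of (\ref{LV}) converges, at every point of $\bar\Omega$ and in $L^q$ for all $q<\infty$, to a stable or neutrally stable steady state. Then $\mathcal C$ is generic in $\X$. Moreover, exactly one of the following cases occurs:
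\begin{itemize}
\item[(i)] $\mathcal C=\X$, and all solutions starting in $\X$ have the same limit;
\item[(ii)] there are two distinct ordered steady states, each of which is stable or neutrally stable and is the limit of a solution starting in $\X$.
\end{itemize}
\end{thm}

Thus a steady state attracts every positive solution as soon as all the others are unstable. The theorem is sharp in two respects, both verified in Appendix A. Pointwise convergence cannot be improved to uniform convergence, even generically and along subsequences, and exceptional solutions which do not converge can exist.

{\it Our last main result} shows that the Lotka-Volterra structure is not what produces convergence. Consider, for $U=(U_1,\dots,U_N)$,
\begin{equation}\label{general}
\begin{cases}
\partial_tU_i=\delta_i\Delta U_i+\int_\Omega k_i(x,y)U_i(y,t)dy+f_i(x,U)&\textrm{in }\Omega\times(0,\infty),\\
\delta_i\,\partial U_i/\partial\nu=0&\textrm{on }\partial\Omega\times(0,\infty),
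\end{cases}
\end{equation}
where $\nu$ is the outer normal. The loss terms in \textbf{(N)} and \textbf{(D)} are included in $f_i$. Let $\Sigma\subset\R^N$ be a product of closed intervals, possibly unbounded, and assume:
\begin{itemize}
\item[\textbf{(A1)}] $\delta_i\ge0$ and $0\le k_i\in C(\bar\Omega\times\bar\Omega)$. For at least one $i$, either $\delta_i>0$ or $k_i(x,x)>0$ in $\bar\Omega$.
\item[\textbf{(A2)}] $f$ and $D_Uf$ are continuous in $\bar\Omega\times\Sigma$. There $\partial f_i/\partial U_j\ge0$ for $i\ne j$, and $\partial f_i/\partial U_j>0$ for $(i,j)\in\mathcal E$, where $\mathcal E$ is the edge set of a strongly connected directed graph on $\{1,\dots,N\}$ ($\mathcal E=\emptyset$ if $N=1$).
\end{itemize}

\begin{thm}\label{thm-general}
Assume that \textbf{(A1)}, \textbf{(A2)} hold.
\begin{itemize}
\item[(i)] Let $U,V$ be bounded global solutions of (\ref{general}) with values in $\Sigma$ and with distinct continuous initial data $U(0)\le V(0)$. Then
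\begin{equation}\label{order}
\limsup_{t\to\infty}U(x,t)\le\liminf_{t\to\infty}V(x,t)\quad\textrm{for a.e. }x\in\Omega .
\end{equation}
\item[(ii)] Let $\mathcal O\subset C(\bar\Omega)^N$ be an open set of initial data whose solutions are global, bounded and take values in $\Sigma$. Then the data whose solutions converge to a steady state, almost everywhere and in $L^q$ for all $q<\infty$, form a generic subset of $\mathcal O$.
\end{itemize}
\end{thm}

For $N=1$ this answers the question of \cite{GHHMV} for generic data, for every dispersal rate and without symmetry of the kernel. It also covers reaction-diffusion equations coupled to ordinary differential equations. When all $\delta_i$ are positive, orbits are precompact and generic convergence is classical.

The proofs compare $U$ with time translates of $V$. This idea is present in Hirsch's work \cite{Hirsch} and is akin to the sliding method \cite{BN}. The new difficulty is that we cannot pass to a limit orbit. Instead we follow the length $R(\theta)$ of the time interval after $\theta$ during which $V$ stays above $U(\theta)$. Any lasting upward motion of $U$ opens a gap between the two solutions, and the gap makes $R$ grow. The direct estimate of this growth falls short of convergence by a logarithm. {\it The key step is to slide at each point $x$ on its own schedule}, at times when the running maximum of $U(x,\cdot)$ is nearly constant. This gains a power of $R$ and makes the upward motion summable.

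The rest of the paper is arranged as follows. Section 2 collects linear estimates and basic properties of (\ref{LV}). Theorems \ref{thm-order} and \ref{thm-generic} are proved in Sections 3 and 4, and Theorem \ref{thm-general} in Section 5.

\section{Preliminaries}

For $\xi\in\R^N$ put $|\xi|=\sum_i|\xi_i|$, and let $\one=(1,\dots,1)$. Inequalities, maxima, upper and lower limits, and the positive and negative parts $\xi^\pm\ge0$ are taken componentwise. An inequality between functions in which $x$ is not displayed holds in all of $\bar\Omega$. We write $\|\phi\|_q$ for the $L^q(\Omega)$ norm of $|\phi|$, $s(\cdot)$ for the spectral bound on $L^\infty$, and
\[
\ell(\phi)=\int_\Omega\sum_i\phi_i\,dx .
\]
The letter $C$ denotes positive constants which may change from line to line.

Let $\mathcal A$ be the linear part of (\ref{general}), with the boundary conditions, and assume \textbf{(A1)}. We first consider
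\begin{equation}\label{linear}
z_t=\mathcal Az+B(x,t)z
\end{equation}
with continuous initial data. Here $B$ is continuous and, for some $\Lambda,\kappa>0$,
\begin{equation}\label{B}
|B_{ij}|\le\Lambda,\qquad B_{ij}\ge0\ \textrm{ for }i\ne j,\qquad B_{ij}\ge\kappa\ \textrm{ for }(i,j)\in\mathcal E .
\end{equation}
Nonnegative data give nonnegative solutions. In the next lemma the exponent $n$ is the space dimension.

\begin{lem}\label{lm-harnack}
There is $\alpha\in(0,1)$, depending only on $\mathcal A,\Omega,\Lambda,\kappa$, with the following property. If $z$ solves (\ref{linear}) for $0\le t\le3$, and $x\in\bar\Omega$ is a point with $z(x,0)\ge0$, then
\[
z(x,\tau)\ge\left(\alpha\|z(0)^+\|_1-\alpha^{-1}\|z(0)^-\|_n\right)\one\quad\textrm{for }1\le\tau\le3 .
\]
\end{lem}

\begin{proof}
Split the initial value into its positive and negative parts. It then suffices to show that nonnegative solutions satisfy, for all $x\in\bar\Omega$ and $1\le\tau\le3$,
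\begin{equation}\label{twosided}
C^{-1}\|z(0)\|_1\one\le z(x,\tau)\le C\left(|z(x,0)|+\|z(0)\|_n\right)\one .
\end{equation}

We have $\frac d{dt}\int_\Omega z_i\ge-\Lambda\int_\Omega z_i+\kappa\sum_{j:(i,j)\in\mathcal E}\int_\Omega z_j$. Following paths in the graph, we obtain $\|z_i(1/3)\|_1\ge C^{-1}\|z(0)\|_1$ for every $i$. Let $i_0$ be an index as in \textbf{(A1)}. If $\delta_{i_0}>0$, we use the positivity of the Neumann heat kernel. Otherwise some iterate of $k_{i_0}$ is positive in $\bar\Omega\times\bar\Omega$, because $\bar\Omega$ is compact and connected, and we use the exponential series of the integral operator. In both cases
\[
z_{i_0}\ge C^{-1}\|z(0)\|_1\quad\textrm{in }\bar\Omega\times[2/3,3].
\]
Following paths in the graph again, and comparing with lower solutions independent of $x$, we get the left inequality in (\ref{twosided}).

For the right one, Gronwall's inequality gives $\|z(t)\|_n\le C\|z(0)\|_n$ for $t\le3$. For such $t$ the Neumann heat semigroup maps $L^n$ to $L^\infty$ with norm at most $Ct^{-1/2}$. By variation of constants, $\|z_i(t)\|_\infty\le Ct^{-1/2}\|z(0)\|_n$ whenever $\delta_i>0$. The sum $w(t)$ of the remaining components at the point $x$ then satisfies $w'\le Cw+Ct^{-1/2}\|z(0)\|_n$, and (\ref{twosided}) follows.
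\end{proof}

The second lemma says that instability persists under bounded perturbations which are small only in $L^1$. No principal eigenvalue is needed.

\begin{lem}\label{lm-growth}
Assume that all $\delta_i=0$. Let $B_0(x)$ be a bounded measurable matrix with nonnegative off-diagonal entries and $s(\mathcal A+B_0)>0$. Given $\Lambda,\kappa$, there are $\varepsilon,C>0$ with the following property. If $T>0$ and $\|B(\cdot,t)-B_0\|_1\le\varepsilon$ for $0\le t\le T$, then nonnegative solutions of (\ref{linear}) satisfy $\|z(T)\|_1\ge C^{-1}e^{\varepsilon T}\|z(0)\|_1$.
\end{lem}

\begin{proof}
We claim that $w(t)=e^{t(\mathcal A+B_0)}\one$ is unbounded in $L^1$. Suppose not. Since $w(x,t)\ge e^{tB_0(x)}\one$, Fatou's lemma shows that for a.e. $x$ the eigenvalues of $B_0(x)$ have nonpositive real parts. By Schur triangularization, $|e^{tB_0(x)}|\le C(1+t)^{N-1}$ uniformly for such $x$. As $\|\mathcal Aw\|_\infty\le C\|w\|_1$, variation of constants gives $\|w(t)\|_\infty\le C(1+t)^N$. The semigroup is positive, so its norm on $L^\infty$ obeys the same bound. This contradicts $s(\mathcal A+B_0)>0$.

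Choose $T_0\ge3$ with $\alpha\|w(T_0-1)\|_1\ge3$, and suppose that $T\ge T_0$. Let $\tilde w$ solve (\ref{linear}) with $\tilde w(1)=\one$. Gronwall's inequality in $L^1$ gives $\|\tilde w(T_0)-w(T_0-1)\|_1\le C\varepsilon$, and Lemma \ref{lm-harnack} gives $z(T_0)\ge\alpha\|z(0)\|_1\tilde w(T_0)$. Hence $\|z(T_0)\|_1\ge2\|z(0)\|_1$ if $\varepsilon$ is small. We iterate this, use $\frac d{dt}\|z\|_1\ge-\Lambda\|z\|_1$ on the remaining interval of length less than $T_0$, and decrease $\varepsilon$ if necessary.
\end{proof}

We now turn to (\ref{LV}) and assume \textbf{(C1)}--\textbf{(C3)}. A {\it positive solution} is one with initial value in $\X$. In the variables $U=(u,-v)$, the system has the form (\ref{general}) with $\delta_1=\delta_2=0$, and $\preceq$ becomes the usual order. Let $U=(u,-v)$ and $V=(\tilde u,-\tilde v)$ come from two positive solutions. Since $\tilde u\tilde v-uv=v(\tilde u-u)-\tilde u(v-\tilde v)$, the difference $V-U$ solves (\ref{linear}) with
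\begin{equation}\label{offdiag}
B_{12}=c\,\tilde u,\qquad B_{21}=b\,v .
\end{equation}
The whole matrix $B$ is affine in $(U,V)$, and equals the Jacobian of the local terms when $U=V$. In particular the order is preserved. However, the last condition in (\ref{B}) degenerates near the semi-trivial steady states. The next lemma controls this.

\begin{lem}\label{lm-basic}
Every positive solution of (\ref{LV}) is global and has the following properties, as well as those obtained by exchanging the two species.
\begin{itemize}
\item[(i)] $u$ and $u_t$ are bounded, and $u\le(1+o(1))u_d$ uniformly as $t\to\infty$. The function $\ln\|u(t)\|_1$ is Lipschitz, and $u(t)\ge C^{-1}\|u(t)\|_1$ for $t\ge1$.
\item[(ii)] $\inf_{t\ge0}\left(\|u(t)\|_1+\|v(t)\|_1\right)>0$.
\item[(iii)] If $t_j\to\infty$ and $\|v(t_j)\|_1\to0$, then $u(t_j)\to u_d$ in $L^1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\kappa_0=\min_{\bar\Omega} b_1u_d$ and $\gamma'=\kappa_0\gamma(1-\gamma)$. For the single equation
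\begin{equation}\label{single}
w_t=d\mathcal K[w]+w(m-b_1w),
\end{equation}
the function $\gamma(t)u_d$ is an upper solution if $\gamma\ge1$ and a lower solution if $0<\gamma\le1$. Hence solutions of (\ref{single}) tend to $u_d$, uniformly for initial data between two positive constants. Since $u$ is a lower solution of (\ref{single}), and $v$ is treated alike, the upper bounds follow. Now $u$ solves a scalar equation (\ref{linear}) with a bounded coefficient. Integration over $\Omega$ and Lemma \ref{lm-harnack} give the remaining statements.

(ii) From $(d\mathcal K+m)u_d\ge\kappa_0u_d$ we get $s(d\mathcal K+m)>0$, and likewise $s(D\mathcal P+M)>0$. Put $W=\|u\|_1+\|v\|_1$. As $\ln W$ is Lipschitz, Lemma \ref{lm-growth} applied to each equation yields $T,\eta>0$ such that $W(t)\le\eta$ implies $W(t+T)\ge W(t)$. Thus $W(t+T)\ge\min\{W(t),\eta e^{-CT}\}$ for all $t$, which proves (ii).

(iii) Fix $T>0$. By (i), $\|v\|_1\to0$ uniformly on $[t_j-T,t_j]$. By (i) and (ii), for large $j$ the function $u(t_j-T)$ lies between two positive constants independent of $T$. Let $w_j$ solve (\ref{single}) with this initial value. Gronwall's inequality gives $\|u(t_j)-w_j(T)\|_1\to0$ as $j\to\infty$. Letting $T\to\infty$ afterwards completes the proof.
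\end{proof}

\begin{lem}\label{lm-pointwise}
If a positive solution of (\ref{LV}) converges in $L^1$, then it converges at every $x\in\bar\Omega$, and the limit solves the stationary problem at every $x$. Up to a null set, the limit is a semi-trivial steady state or a coexistence state with both components bounded away from zero.
\end{lem}

\begin{proof}
By Lemma \ref{lm-basic}, the $L^1$ limit is semi-trivial or has both components bounded away from zero. Fix $x$. At this point the solution satisfies
\[
u'=h_1(t)+u(r_1-b_1u-cv),\qquad v'=h_2(t)+v(r_2-bu-c_2v)
\]
with constants $r_1,r_2$. The integral terms $h_i(t)$ converge to limits $\bar h_i\ge0$, which are not both zero. Say $\bar h_1>0$.

The limiting planar system has finitely many equilibria. Indeed, its first equation gives $v=(\bar h_1/u+r_1-b_1u)/c$. The second one, multiplied by $u^2$, then becomes a polynomial equation in $u$ with constant term $-c_2\bar h_1^2/c^2\neq0$.

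We use a variant of MacArthur's function \cite{MacArthur},
\[
H=b\left(\bar h_1\ln u+r_1u-\tfrac12b_1u^2\right)+c\left(\bar h_2\ln v+r_2v-\tfrac12c_2v^2\right)-bcuv,
\]
where $\bar h_2\ln v$ is omitted if $\bar h_2=0$. A component with $\bar h_i>0$ stays away from zero, so the trajectory lies in a compact rectangle on which $H$ is smooth. Along the trajectory,
\[
\frac{dH}{dt}=\frac{uH_u^2}{b}+\frac{vH_v^2}{c}+o(1),
\]
and the main term vanishes only at equilibria of the limiting system. Hence, with finitely many exceptions, each level of $H$ can be crossed only upward at large times. It follows that $H$ converges along the trajectory.

The $\omega$-limit set of the planar trajectory is connected and invariant under the limiting system, and $H$ is constant on it. So it consists of equilibria, and is therefore a single point.
\end{proof}

\section{Proof of Theorem \ref{thm-order}}

The main estimates use only a few properties of the two solutions, and we state them in a form which also serves for Theorem \ref{thm-general}. Let $U,V:\bar\Omega\times[0,\infty)\to\R^N$ be continuous and satisfy:
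\begin{itemize}
\item[\textbf{(H1)}] $|U|,|V|\le L$, and $U(x,\cdot)$, $V(x,\cdot)$ are $L$-Lipschitz for every $x$.
\item[\textbf{(H2)}] All components of $V(0)-U(0)$ are positive in $\bar\Omega$. If $U(\theta)\le V(t)$, then $U(\theta+\tau)\le V(t+\tau)$ for all $\tau\ge0$.
\end{itemize}
Given $\alpha\in(0,1)$, we call a pair of times $(\theta,t)$ {\it $\alpha$-admissible} if, with $Z=V(t)-U(\theta)$,
\begin{equation}\label{admissible}
V(x,t+\tau)-U(x,\theta+\tau)\ge\left(\alpha\|Z^+\|_1-\alpha^{-1}\|Z^-\|_n\right)\one
\end{equation}
for all $\tau\in[1,3]$ and all $x$ such that $Z(x)\ge0$. This is the conclusion of Lemma \ref{lm-harnack}. Define
\[
R(\theta)=\sup\left\{r\ge0\ |\ U(\theta)\le V(t)\textrm{ for all }t\in[\theta,\theta+r]\right\}.
\]
By \textbf{(H1)} and \textbf{(H2)}, $R$ takes values in $(0,\infty]$ and is nondecreasing. Hence
\begin{equation}\label{window}
U(\theta)\le V(t)\quad\textrm{whenever }a\le\theta\le t\le\theta+R(a).
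\end{equation}

The following lemma is the core of the paper. The number $g$ in it measures how much $U$ still rises after each time in a long interval.

\begin{lem}\label{lm-key}
Assume that \textbf{(H1)}, \textbf{(H2)} hold. For each $\alpha\in(0,1)$ there is $\bar\rho\ge1$, depending only on $\alpha,L,N,\Omega$, with the following property. Let
\[
\rho\ge\bar\rho,\qquad R(a)\ge4\rho,\qquad R(a+\rho)<\infty,\qquad a+2\rho\le a^*\le a+3\rho,
\]
and put
\[
S(\theta)=\max_{\theta\le t\le a^*}U(t),\qquad g=\min_{a\le\theta\le a+\rho}\|S(\theta)-U(\theta)\|_1 .
\]
Suppose that $(\theta,t)$ is $\alpha$-admissible whenever $\theta\in[a,a+\rho]$, $t\ge a$ and $V(t)\ge S(a+\rho)$. Then
\begin{itemize}
\item[(i)] $g\le\rho^{-1/(3n)}$;
\item[(ii)] $R(a+\rho)-R(a)\ge\frac18\,\rho^{1+1/(10n)}g$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $g>0$. In this proof, constants depend only on $\alpha,L,N,\Omega$, and $\bar\rho$ is taken as large as needed. For a subinterval $[a',a'']\subset[a,a+\rho]$, chosen below, and for $x\in\bar\Omega$, write
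\[
\xi_x(\theta)=\max_{\theta\le t\le a''}U(x,t),\qquad a'\le\theta\le a''.
\]
Both $S(x,\cdot)$ and $\xi_x$ are nonincreasing and $NL$-Lipschitz, with total variation at most $2NL$.

\medskip
{\it Step 1. A pointwise gain.} Define $\eta_0$ by $\eta_0(\alpha|\Omega|^{1-1/n}+\alpha^{-1})=\alpha/2$. Suppose that $x\in\bar\Omega$, $t\ge a$, $a'\le\theta_0\le\theta_1\le a''$ and
\begin{equation}\label{step-hyp}
V(t)\ge S(\theta_1),\qquad V(x,t)\ge\xi_x(\theta_0),\qquad\|S(\theta_0)-S(\theta_1)\|_n\le\eta_0g .
\end{equation}
We claim that
\begin{equation}\label{step}
V(x,t+\tau)\ge\max_{[\theta_0+\tau,\,a''+\tau]}U(x,\cdot)+\frac{\alpha g}2\one\quad\textrm{for }1\le\tau\le3 .
\end{equation}
Let $Y=S(\theta_0)-S(\theta_1)\ge0$ and $\theta\in[\theta_0,a'']$. The pair $(\theta,t)$ is $\alpha$-admissible, and $Z=V(t)-U(\theta)$ satisfies $Z(x)\ge0$. Moreover,
\[
Z\ge S(\theta_0)-Y-U(\theta)\ge\big(S(\theta)-U(\theta)\big)-Y .
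\]
Therefore $\|Z^+\|_1\ge g-\|Y\|_1$ and $\|Z^-\|_n\le\|Y\|_n$. By the choice of $\eta_0$, the right hand side of (\ref{admissible}) is at least $(\alpha g/2)\one$. Taking the maximum over $\theta$ gives (\ref{step}).

\medskip
{\it Step 2. Proof of (i).} Suppose that $g>\rho^{-1/(3n)}$, and let $T=\lfloor\sqrt\rho\rfloor$. The interval $[a,a+\rho]$ contains $T$ consecutive intervals of length $T$. One of them, which we take as $[a',a'']$, satisfies $\|S(a')-S(a'')\|_1\le C/T$. Since $S$ is bounded,
\[
\|S(a')-S(a'')\|_n\le CT^{-1/n}\le\eta_0g .
\]
In the same way, for each $x$ there is $\theta_x\in[a',a''-1]$ with
\begin{equation}\label{flat}
|\xi_x(\theta_x)-\xi_x(\theta_x+1)|\le2NL/T\le\alpha g/2 .
\end{equation}
Consider the property
\begin{equation}\label{barrier}
V(t)\ge S(a'')\quad\textrm{and}\quad V(x,t)\ge\xi_x(\theta_x)\ \textrm{ for all }x\in\bar\Omega .
\end{equation}
It holds for $t\in[a^*,a^*+1]$, because $V(t)\ge S(a)$ there by (\ref{window}). Suppose that it holds at some $t\ge a^*$. Step 1 with $\theta_0=\theta_x$, $\theta_1=a''$ and $\tau=1$, combined with (\ref{flat}), gives
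\[
V(x,t+1)\ge\max_{[\theta_x,\,a''+1]}U(x,\cdot)\quad\textrm{for all }x .
\]
Also $V(t+1)\ge\max_{[a''+1,\,a^*+1]}U$ by \textbf{(H2)}. These two inequalities give (\ref{barrier}) at time $t+1$.

Hence $V(t)\ge U(a'')$ for all $t\ge a^*$. By (\ref{window}) the same is true for $a''\le t\le a^*$. So $R(a'')=\infty$, contrary to $R(a+\rho)<\infty$.

\medskip
{\it Step 3. Proof of (ii).} Put
\[
J=\lfloor\rho^{1/(5n)}\rfloor,\qquad\sigma=J^{3/2}g .
\]
By (i), $\sigma\le1$. Take $\lfloor\rho/(2J)\rfloor$ consecutive intervals $[a',a'']$ of length $2J$ in $[a,a+\rho]$. At most $CJ^{2n}\le C\rho^{2/5}$ of them violate
\begin{equation}\label{quiet}
\|S(a')-S(a'')\|_1\le J^{-2n}.
\end{equation}
Since $\rho/J\ge\rho^{4/5}$, at least $\rho/(4J)$ of them satisfy (\ref{quiet}). We will show that for each of these,
\begin{equation}\label{gain}
R(a'')\ge R(a')+\sigma .
\end{equation}
Summation then gives $R(a+\rho)-R(a)\ge\rho J^{1/2}g/4$, which implies (ii).

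Fix such an interval and set $r=R(a')\ge4\rho$. By (\ref{window}),
\begin{equation}\label{above}
V(y+r)\ge S(y)\quad\textrm{for }a'\le y\le a''.
\end{equation}
Now fix $x$; all further choices depend on it. Let $Q_j=[a'+2j-2,\,a'+2j]$ for $1\le j\le J-1$. Call $j$ {\it slow} if the variation of $\xi_x$ on $Q_j$ is at most $8NL/J$. At most $J/4$ indices are not slow, so the number $J'$ of slow indices is at least $J/2$. Define
\[
\sigma_j=\frac{\sigma}{J'}\,\#\{i\le j\ |\ i\textrm{ is slow}\},\qquad0\le j\le J .
\]
Then $\sigma_0=0$ and $\sigma_{J-1}=\sigma_J=\sigma$. The increment $\sigma_j-\sigma_{j-1}$ is at most $2J^{1/2}g$ if $j$ is slow, and is zero otherwise.

Let $Q_j'$ be the right half of $Q_j$. For a continuous nonincreasing real function $F$ on $Q_j$ and $0\le\tau'\le\tau\le1$, we have
\[
\int_{Q_j'}\big(F(y-\tau)-F(y-\tau')\big)dy\le(\tau-\tau')\operatorname*{osc}_{Q_j}F .
\]
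The integrand is nonnegative, so it exceeds three times the right hand side on a set of measure at most $1/3$. We apply this to $F=\ell(S(\cdot))$ and to the sum of the components of $\xi_x$. Since $|Q_j'|=1$, there is $y_j\in Q_j'$ satisfying both
\begin{align}
\|S(y_j-\sigma_j)-S(y_j)\|_1&\le3\sigma J^{-2n},\label{choice1}\\
|\xi_x(y_j-\sigma_j)-\xi_x(y_j-\sigma_{j-1})|&\le48NLJ^{-1/2}g\le\alpha g/2 .\label{choice2}
\end{align}
The function in (\ref{choice1}) is bounded by $NL\sigma$. Interpolation between $L^1$ and $L^\infty$ therefore gives
\begin{equation}\label{choice3}
\|S(y_j-\sigma_j)-S(y_j)\|_n\le C\sigma J^{-2}=CJ^{-1/2}g\le\eta_0g .
\end{equation}
Put $y_0=a'$ and $y_J=a''$. Then $1\le y_{j+1}-y_j\le3$ for $0\le j<J$. Note that (\ref{choice3}) is trivial for $j=0$, and (\ref{choice2}) is trivial for $j=J$.

We claim that
\[
V(x,y_j+r)\ge\xi_x(y_j-\sigma_j),\qquad0\le j\le J .
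\]
For $j=0$ this follows from (\ref{above}). Suppose that it holds for some $j<J$. By (\ref{above}) and (\ref{choice3}), the conditions (\ref{step-hyp}) are met with $t=y_j+r$, $\theta_0=y_j-\sigma_j$ and $\theta_1=y_j$. Taking $\tau=y_{j+1}-y_j$ in (\ref{step}) and using (\ref{choice2}), we get
\[
V(x,y_{j+1}+r)\ge\xi_x(y_{j+1}-\sigma_j)+\frac{\alpha g}2\one\ge\xi_x(y_{j+1}-\sigma_{j+1}).
\]
This proves the claim.

For $j=J$ the claim reads $V(x,a''+r)\ge\xi_x(a''-\sigma)$, and here the times no longer depend on $x$. Thus $U(a''-\tau)\le V(a''+r)$ for $0\le\tau\le\sigma$. By \textbf{(H2)}, $U(a'')\le V(a''+r+\tau)$ for these $\tau$. Since $R(a'')\ge r$, this proves (\ref{gain}).
\end{proof}

Next we add up these estimates over the time axis.

\begin{prop}\label{prop-sum}
Assume that \textbf{(H1)}, \textbf{(H2)} hold and that $R$ is finite everywhere. Then there is an increasing sequence $a_j\to\infty$ with $a_{j+2}\le a_j+R(a_j)$ and the following property. Put $I_j=[a_j,a_{j+1}]$ and
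\[
g_j=\min_{\theta\in I_j}\Big\|\max_{[\theta,\,a_{j+2}]}U-U(\theta)\Big\|_1 .
\]
Let $\mathcal J_\alpha$ be the set of $j$ such that $(\theta,t)$ is $\alpha$-admissible whenever $\theta\in I_j$, $t\ge a_j$ and $V(t)\ge\max_{I_{j+1}}U$. Then $\sum_{j\in\mathcal J_\alpha}g_j<\infty$ for every $\alpha\in(0,1)$.
\end{prop}

\begin{proof}
First let $R$ be bounded. Choose an integer $l\ge2/R(0)$ and put $a_j=j/l$. Let $j\in\mathcal J_\alpha$ and $t=a_j+R(a_j)$. By (\ref{window}), $V(t)\ge\max_{[a_j,a_{j+2}]}U$, so (\ref{admissible}) gives $V(t+1)\ge U(a_j+1)+\alpha g_j\one$. Since $V$ is $L$-Lipschitz,
\[
R(a_{j+l})=R(a_j+1)\ge R(a_j)+\alpha g_j/L .
\]
Hence $\sum_{j\in\mathcal J_\alpha}g_j\le lL\alpha^{-1}\sup R$.

Now let $R(\theta)\to\infty$. Put $\rho_0=1$ and choose $a_0$ with $R(a_0)\ge4$. Define
\[
a_{j+1}=a_j+\rho_j,\qquad
\rho_{j+1}=\begin{cases}2\rho_j&\textrm{if }R(a_{j+1})\ge8\rho_j,\\ \rho_j&\textrm{otherwise}.\end{cases}
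\]
Then $R(a_j)\ge4\rho_j$ and $a_j+2\rho_j\le a_{j+2}\le a_j+3\rho_j$. Each $\rho\in\{1,2,4,\dots\}$ equals $\rho_j$ for a finite run of consecutive indices.

If $\rho\ge\bar\rho$, Lemma \ref{lm-key} applies to every $j\in\mathcal J_\alpha$ in this run, with $a=a_j$ and $a^*=a_{j+2}$. For the last index of the run we use part (i). For the others we use part (ii) and the bounds $4\rho\le R(a_j)\le R(a_{j+1})<8\rho$. This yields
\[
\sum_{j\in\mathcal J_\alpha,\ \rho_j=\rho}g_j\le\rho^{-1/(3n)}+32\rho^{-1/(10n)},
\]
which is summable over the powers of two.
\end{proof}

\begin{prop}\label{prop-order}
Assume that \textbf{(H1)}, \textbf{(H2)} hold, and let $\alpha\in(0,1)$.
\begin{itemize}
\item[(i)] If all pairs $(\theta,t)$ with $\theta,t$ sufficiently large are $\alpha$-admissible, then (\ref{order}) holds.
\item[(ii)] Let $\lambda<\lambda'$. Suppose that all pairs with $\theta,t$ sufficiently large, $\ell(U(\theta))\le\lambda'$ and $\ell(V(t))\ge\lambda$ are $\alpha$-admissible. Then
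\[
\limsup_{t\to\infty}\ell(U(t))\le\lambda'\quad\textrm{or}\quad\liminf_{t\to\infty}\ell(V(t))\ge\lambda .
\]
\end{itemize}
\end{prop}

\begin{proof}
If $R(a)=\infty$ for some $a$, then $U(\theta)\le V(t)$ for all $t\ge\theta\ge a$, and both conclusions follow. Otherwise we use Proposition \ref{prop-sum}.

(i) Here $\sum_jg_j<\infty$. Let $\theta_j\in I_j$ attain the minimum defining $g_j$, and put $G_j=\max_{[\theta_j,a_{j+2}]}U-U(\theta_j)\ge0$. Then $\sum_j|G_j(x)|<\infty$ for a.e. $x$. Since $\theta_{j+1}\le a_{j+2}\le a_j+R(a_j)$, we have
\[
U(t)-G_j\le U(\theta_j)\le V(t)\quad\textrm{for }\theta_j\le t\le\theta_{j+1}.
\]
For a.e. $x$, the bounded sequence $U(x,\theta_j)$ thus has summable upward increments, and so converges. The same inequalities place its limit between $\limsup_{t\to\infty}U(x,t)$ and $\liminf_{t\to\infty}V(x,t)$, which proves (\ref{order}).

(ii) Put $\mu_j=\max_{I_j}\ell(U)$, so that $\mu_{j+1}\le\mu_j+g_j$. Let $\hat\mu_j$ be the point of $[\lambda,\lambda']$ nearest to $\mu_j$. If $\hat\mu_{j+1}>\hat\mu_j$, then $\mu_j<\lambda'$ and $\mu_{j+1}>\lambda$. For large $j$ this implies $j\in\mathcal J_\alpha$. Hence $\hat\mu_j$ has summable upward increments and converges.

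If $\limsup\ell(U(t))>\lambda'$, the limit must be $\lambda'$, so $\mu_j>\lambda$ for large $j$. By (\ref{window}), $\ell(V(t))\ge\mu_j$ for $t\in I_{j+1}$, and the second alternative holds.
\end{proof}

We can now prove the first main result. Part (ii) of the last proposition deals with the degeneracy of (\ref{offdiag}).

\begin{proof}[Proof of Theorem \ref{thm-order}]
Let $U=(u,-v)$ and $V=(\tilde u,-\tilde v)$. After shifting time by one, \textbf{(H1)} and \textbf{(H2)} hold by Lemmas \ref{lm-harnack} and \ref{lm-basic}. Put $E_+=(u_d,0)$ and $E_-=(0,-v_D)$. By Lemma \ref{lm-basic}(i),
\begin{equation}\label{box}
E_--o(1)\one\le U(t)\le V(t)\le E_++o(1)\one\quad\textrm{as }t\to\infty .
\end{equation}
So $\lambda_U=\limsup\ell(U(t))$ and $\lambda_V=\liminf\ell(V(t))$ lie in $[\ell(E_-),\ell(E_+)]$.

Fix any $\lambda'<\ell(E_+)$ and $\lambda>\ell(E_-)$. Consider large times $\theta,t$ with $\ell(U(\theta))\le\lambda'$ and $\ell(V(t))\ge\lambda$. By Lemma \ref{lm-basic}(iii), $\|v(\theta)\|_1$ and $\|\tilde u(t)\|_1$ are bounded away from zero, uniformly for such times. By Lemma \ref{lm-basic}(i), so are $v(x,\theta+\tau)$ and $\tilde u(x,t+\tau)$ for $x\in\bar\Omega$ and $0\le\tau\le3$. In view of (\ref{offdiag}), Lemma \ref{lm-harnack} applies to $V(t+\cdot)-U(\theta+\cdot)$. Hence {\it all these pairs are $\alpha$-admissible for one $\alpha=\alpha(\lambda,\lambda')$.}

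If $\lambda_V<\lambda_U$, we choose $\lambda_V<\lambda<\lambda'<\lambda_U$ and contradict Proposition \ref{prop-order}(ii). Therefore $\lambda_U\le\lambda_V$. Three cases remain.
\begin{itemize}
\item If $\lambda_U<\ell(E_+)$ and $\lambda_V>\ell(E_-)$, choose $\lambda'\in(\lambda_U,\ell(E_+))$ and $\lambda\in(\ell(E_-),\lambda_V)$. Then all pairs of large times are $\alpha$-admissible, and Proposition \ref{prop-order}(i) applies.
\item If $\lambda_U=\ell(E_+)$, then $\ell(V(t))\to\ell(E_+)$. By (\ref{box}), $V(t)\to E_+$ in $L^1$, and hence almost everywhere by Lemma \ref{lm-pointwise}. Also $\limsup U\le E_+$ by (\ref{box}).
\item If $\lambda_V=\ell(E_-)$, then in the same way $U(t)\to E_-$ almost everywhere, while $\liminf V\ge E_-$.
\end{itemize}
In each case (\ref{order}) holds, which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm-generic}}

For an initial value $\phi$ with bounded solution $U$, denote
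\[
\underline\ell(\phi)=\ell\Big(\liminf_{t\to\infty}U(t)\Big),\qquad
\overline\ell(\phi)=\ell\Big(\limsup_{t\to\infty}U(t)\Big).
\]
The solution converges almost everywhere exactly when $\underline\ell(\phi)=\overline\ell(\phi)$. The passage from ordering to generic convergence is a counting argument, as in \cite{Hirsch,EHS}.

\begin{prop}\label{prop-count}
Let $\mathcal O\subset C(\bar\Omega)^N$ be an open set of initial data with bounded solutions. Assume that (\ref{order}) holds for any two distinct ordered data in $\mathcal O$. Then the data whose solutions converge almost everywhere are generic in $\mathcal O$. In \textbf{(G2)} one can take $\mathcal G=\{\phi\in\mathcal O\ |\ \chi(\phi)=0\}$, where
\[
\chi(\phi)=\lim_{\varepsilon\to0^+}\left[\overline\ell(\phi+\varepsilon\one)-\underline\ell(\phi-\varepsilon\one)\right].
\]
\end{prop}

\begin{proof}
By assumption, $\overline\ell(\phi)\le\underline\ell(\psi)$ if $\phi\le\psi$ and $\phi\ne\psi$. On a totally ordered set, the open intervals $(\underline\ell(\phi),\overline\ell(\phi))$ are therefore pairwise disjoint. Only countably many can be nonempty, which is \textbf{(G1)}.

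Both $\underline\ell$ and $\overline\ell$ are nondecreasing, so $\chi\ge\overline\ell-\underline\ell\ge0$. If $\|\psi-\phi\|_\infty<\varepsilon/2$, then $\psi\pm(\varepsilon/2)\one$ lie between $\phi-\varepsilon\one$ and $\phi+\varepsilon\one$. Thus $\chi$ is upper semicontinuous, and $\mathcal G$ is a $G_\delta$ set of data with convergent solutions.

Since $\overline\ell(\psi+\varepsilon\one)\le\underline\ell(\psi+2\varepsilon\one)$, we have $\chi(\phi+\tau\one)=0$ at every continuity point of the monotone function $\tau\mapsto\underline\ell(\phi+\tau\one)$. So the Borel set $\mathcal O\setminus\mathcal G$ meets every line parallel to $\one$ in a countable set. Hence $\mathcal G$ is dense. It is also prevalent, as one sees by taking the uniform measure on $\{\tau\one\ |\ 0\le\tau\le1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
We work in the variables $U=(u,-v)$. By Theorem \ref{thm-order}, Proposition \ref{prop-count} applies to $\X$. A solution which converges almost everywhere converges in $L^q$ for $q<\infty$. By Lemma \ref{lm-pointwise} it then converges everywhere to a steady state $E$. Let $\phi$ be its initial value. We examine the stability of $E$.

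Suppose that $E=(u_d,0)$. Then $s(D\mathcal P+M-bu_d)\le0$, for otherwise Lemma \ref{lm-growth}, applied to the equation for $v$, would make $\|v(t)\|_1$ unbounded. The linearized operator at $E$ is triangular. Its other diagonal entry $d\mathcal K+m-2b_1u_d$ maps $u_d$ to $-b_1u_d^2<0$, and so generates a bounded semigroup. Hence $E$ is not unstable. The other semi-trivial steady state is treated in the same way.

Suppose next that $E$ is an unstable coexistence state. We claim that there is $\eta>0$ such that
\begin{equation}\label{jump}
\overline\ell(\psi)\ge\ell(E)+\eta\quad\textrm{for all initial data }\psi\ge\phi,\ \psi\ne\phi .
\end{equation}
Let $V$ start at $\psi$. Then $z=V-U$ is positive for $t\ge1$ and solves (\ref{linear}). For large $t$, (\ref{B}) holds with constants independent of $\psi$. This follows from (\ref{offdiag}), the inequality $\tilde u\ge u$ and Lemma \ref{lm-basic}(i). Write the linearized operator at $E$ as $\mathcal A+B_0$. If $\overline\ell(\psi)<\ell(E)+\eta$, then $\limsup\|z(t)\|_1<\eta$ by Fatou's lemma, so $\|B(\cdot,t)-B_0\|_1\le C\eta$ for large $t$. When $\eta$ is small, Lemma \ref{lm-growth} then makes $\|z(t)\|_1$ unbounded. This contradiction proves (\ref{jump}).

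By (\ref{jump}), $\chi(\phi)\ge\eta$ for such $\phi$. Hence $\mathcal G\subset\mathcal C$, and \textbf{(G2)} holds. In a totally ordered set, attach to each $\phi$ whose solution has an unstable limit $E$ the interval $(\ell(E),\ell(E)+\eta)$, with $\eta=\eta(\phi)$. These intervals are pairwise disjoint by (\ref{jump}), so there are only countably many. Together with Proposition \ref{prop-count}, this gives \textbf{(G1)}.

Finally, cases (i) and (ii) exclude each other. If (ii) fails, any two ordered elements of $\mathcal C$ lead to the same limit. Since $\mathcal C$ is dense, any two elements of $\X$ lie between two ordered elements of $\mathcal C$. By comparison and Lemma \ref{lm-pointwise}, both solutions converge to that common limit. So (i) holds.
\end{proof}

\section{More general models}

For (\ref{general}) the coupling does not degenerate on bounded sets, so Propositions \ref{prop-order}(i) and \ref{prop-count} apply directly.

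\begin{proof}[Proof of Theorem \ref{thm-general}]
(i) For any $\theta,t\ge0$, the function $z(\tau)=V(t+\tau)-U(\theta+\tau)$ solves (\ref{linear}) with
\[
B(x,\tau)=\int_0^1D_Uf\big(x,U(x,\theta+\tau)+\zeta z(x,\tau)\big)d\zeta .
\]
Both solutions take values in a compact convex subset of $\Sigma$. By \textbf{(A2)}, condition (\ref{B}) holds with constants independent of $\theta$ and $t$. Hence the order is preserved, and by Lemma \ref{lm-harnack} all pairs are $\alpha$-admissible for one $\alpha$. In particular $V(1)-U(1)\ge\alpha\|V(0)-U(0)\|_1\one$.

The operator $\mathcal A$ generates an analytic semigroup on $C(\bar\Omega)^N$, since each of its entries is a bounded perturbation of either a Neumann Laplacian or zero. We use the linear regularity theory in \cite[Chapter 4]{Lunardi}. As $f(\cdot,U)$ is bounded, $U$ is uniformly H\"older continuous in $t\ge1/2$ with values in $C(\bar\Omega)^N$. Then so is $f(\cdot,U)$, and consequently $U_t$ is bounded for $t\ge1$. The same holds for $V$.

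After shifting time by one, \textbf{(H1)} and \textbf{(H2)} are thus satisfied, and Proposition \ref{prop-order}(i) gives (\ref{order}).

(ii) By (i) and Proposition \ref{prop-count}, almost everywhere convergence is generic. If $U(t)\to E$ almost everywhere, then $U(t)\to E$ and $f(\cdot,U(t))\to f(\cdot,E)$ in $L^q$ for all $q<\infty$. Passing to the limit in the variation of constants formula in $L^2$, we find
\[
E=e^{\tau\mathcal A}E+\int_0^\tau e^{\zeta\mathcal A}f(\cdot,E)\,d\zeta\quad\textrm{for all }\tau>0 .
\]
Hence $E$ lies in the domain of $\mathcal A$ in $L^2$, and $\mathcal AE+f(\cdot,E)=0$.
\end{proof}

\appendix
\section{Discontinuous limits and periodic solutions}

The first example carries over to (\ref{LV}) the pinning known for scalar bistable equations \cite{BFRW,GHHMV}. It applies in convex domains as well, where random diffusion admits no stable nonconstant steady state \cite{KW}.

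\begin{prop}\label{prop-discontinuous}
Assume that \textbf{(C2)} holds, $m=M=b_1=c_2=1$, and $b,c>1$ are constants. If $d,D$ are small, there is a nonempty open set $\mathcal O\subset\X$ such that every solution starting in $\mathcal O\cap\mathcal C$ converges to a discontinuous coexistence state. In particular, its $\omega$-limit set in $C(\bar\Omega)\times C(\bar\Omega)$ is empty.
\end{prop}

\begin{proof}
For small $d,D$, assumption \textbf{(C3)} holds by the implicit function theorem, and the bounds $u,v\le2$ are preserved. Choose $\varepsilon>0$ so small that $b(1-2c\varepsilon)>1$, $c(1-2b\varepsilon)>1$, and the rectangles
\[
\Sigma_1=[1-2c\varepsilon,2]\times[0,\varepsilon],\qquad\Sigma_2=[0,\varepsilon]\times[1-2b\varepsilon,2]
\]
are disjoint. The reaction field points strictly inward on the sides $u=1-2c\varepsilon$ and $v=\varepsilon$ of $\Sigma_1$, and on the corresponding sides of $\Sigma_2$. The dispersal terms are $O(d+D)$. So for small $d,D$, if $(u,v)(x,0)\in\Sigma_i$ at some point $x$, then $(u,v)(x,t)\in\Sigma_i$ for all $t$.

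Let $\mathcal O$ consist of the data with $0<u_0,v_0<2$ whose range meets the interiors of both rectangles. The limit of a solution starting in $\mathcal O\cap\mathcal C$ takes values in each rectangle on an open set, so it is a coexistence state. The reaction field has only four zeros, and it is $O(d+D)$ on the range of the limit. For small $d,D$, no connected subset of $[0,2]^2$ with this property meets both rectangles. Hence the limit is discontinuous.
\end{proof}

\begin{remark}
Passing to $L^q$, $q<\infty$, does not restore the classical theory. In this example, modify two ordered data on an arbitrarily small ball, so that there the smaller one lies in $\Sigma_1$ and the larger one in $\Sigma_2$. The original order is then never recovered. So the semiflow is not strongly order preserving in $L^q$.
\end{remark}

The second example shows that the exceptional set in Theorem \ref{thm-generic} cannot be removed.

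\begin{prop}\label{prop-periodic}
Let $\Omega=(0,2\pi)$, $b_1=c_2=1$ and $b=c=5$. There are constants $d=D$, $m=M$ and a smooth positive kernel $k=p$ such that \textbf{(C1)}--\textbf{(C3)} hold and (\ref{LV}) has a positive solution which is periodic and nonconstant in time.
\end{prop}

\begin{proof}
Consider the planar system
\[
u'=3+\varepsilon\cos t+u(3-u-5v),\qquad v'=3-\varepsilon\cos t+v(3-5u-v).
\]
For $\varepsilon=0$, the point $(1,1)$ is an equilibrium with eigenvalues $-9$ and $1$. So for small $\varepsilon>0$ there is a unique $2\pi$-periodic solution near it. By uniqueness and symmetry, this solution has the form $(\varphi(t),\varphi(t+\pi))$. Linearization gives
\[
\varphi(t)=1+\frac\varepsilon2(\sin t-\cos t)+O(\varepsilon^2).
\]
Hence the Fourier series of $\varphi$ begins with $A_0+A_1\cos(t-t_0)$, where $A_0\to1$ and $\varepsilon/A_1\to\sqrt2$ as $\varepsilon\to0$. The function
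\[
G(y)=\frac3{2\pi A_0}+\frac\varepsilon{\pi A_1}\cos(y+t_0)
\]
is positive for small $\varepsilon$, because $3/2>\sqrt2$. It satisfies
\[
\int_0^{2\pi}G(x-y)\varphi(y+t)\,dy=3+\varepsilon\cos(x+t).
\]
Take $d=D=3/A_0$, $m=M=3+d$ and $k(x,y)=p(x,y)=G(x-y)/d$. The kernel has integral one in each variable. So types \textbf{(N)} and \textbf{(D)} coincide, and $u_d=v_D=3+d$. By the last identity, $(\varphi(x+t),\varphi(x+t+\pi))$ solves (\ref{LV}).
\end{proof}

\end{document}
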